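\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\bone}{B^{(1)}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{center}
{\bf\Large Elastic Scattering of Kaluza--Klein Dark Matter\\[0.2cm] at One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Predictions for the direct detection of $\bone$, the dark matter candidate of universal extra dimensions, combine one-loop masses with tree-level couplings. We compute the couplings of $\bone$ to the Higgs boson and to quarks at one loop in the five-dimensional theory, summing every Kaluza--Klein tower in closed form. The cutoff and the unknown boundary terms enter only through measurable mass splittings. We obtain the complete one-loop electroweak correction to Higgs exchange, and the spin-dependent amplitude at next-to-leading order in the strong and top Yukawa couplings. For a $\bone$ of 1.5--3 TeV, with Kaluza--Klein quarks 10--20\% heavier and a Kaluza--Klein Higgs 2\% heavier, the Higgs-exchange cross section falls by 11--18\% and the spin-dependent cross sections by 17--65\%.
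\end{abstract}

\section{Introduction}

If all standard model (SM) fields propagate on an orbifold $S^1/Z_2$ of radius $R$ \cite{ACD}, the lightest Kaluza--Klein (KK) particle, or LKP, is stable. In the simplest such model of universal extra dimensions it is $\bone$, the first excitation of the hypercharge boson, and it is a good dark matter candidate \cite{STrelic,CFM}.

The tree-level scattering of $\bone$ on nucleons was computed by Cheng, Feng and Matchev \cite{CFM} and by Servant and Tait \cite{ST}, who also derived event rates. It proceeds by exchange of the Higgs boson and of KK quarks. Hisano, Ishiwata, Nagata and Yamanaka completed the leading order in $\alpha_s$ by adding twist-two and gluon operators \cite{HINY}, whose running is treated in Ref.~\cite{HNN}. Numerical studies have included the radiatively corrected spectrum \cite{BKP} and tree-level boundary terms \cite{Flacke}. Colliders now require $1/R\gtrsim1.4$ TeV \cite{DFK}, and a recent analysis with low reheating temperature finds that planned xenon detectors can reach LKP masses near 3 TeV \cite{GRS}. Electroweak loops are known in a four-dimensional model of vector dark matter \cite{Glaus}. To our knowledge, the corrections to the $\bone$ couplings have not been computed in five dimensions.

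One might doubt that they can be. Loops generate divergent terms at the fixed points \cite{GGH}, so that the KK masses depend on the cutoff $\Lambda$ \cite{CMS,FKW}. In the work closest to ours, Freitas and Wiegand computed the one-loop coupling of the KK gluon to quarks and found a residual dependence on $\ln\Lambda R$ \cite{FW}. Yet the corrections cannot be ignored, since they are of the same order as the mass splittings, which reach 20\% for quarks.

In this article we show that the one-loop couplings of $\bone$ are independent of $\Lambda$, and of any small boundary terms, once they are expressed through the physical level-one masses. We then compute them. The main results are Eq.~(\ref{deltaH}) for Higgs exchange and Eq.~(\ref{spin}) for spin-dependent scattering.

Section 2 sets up the calculation and Section 3 eliminates the boundary terms. Sections 4 and 5 treat Higgs and KK quark exchange. Numerical results are in Section 6, and we conclude in Section 7.

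\section{Cross Sections and Orbifold Loops}

Let $M$ be the LKP mass and $m_N\ll M$ the nucleon mass. In the normalization of Ref.~\cite{ST}, the cross sections on a nucleon are
\begin{equation}
\sigma^{scalar}_N=\frac{m_N^2}{4\pi M^2}\left(f^h+f^{KK}\right)^2,\qquad
\sigma^{spin}_N=\frac{g_1^4m_N^2}{2\pi}A_N^2 ,
\end{equation}
where $f^h$ comes from Higgs exchange and $f^{KK}$ from KK quark exchange. At leading order,
\begin{equation}
f^h=m_Nf_T\frac{g_1^2}{2m_h^2},\qquad
A_N=\sum_{q=u,d,s}\Delta q\sum_{i\in q}\frac{Y_i^2}{m_i^2-M^2}.
\label{tree}
\end{equation}
Here $f_T=\sum_qf_{T_q}$ is the sum of the six quark mass fractions and $\Delta q$ are the spin fractions of the nucleon $N$. The label $i\in q$ runs over the doublet and singlet level-one partners of $q$, with hypercharges $Y_i$ and pole masses $m_i$.

We define the corrections $\delta_H$ and $\delta_i$ as follows. In a constant zero-mode Higgs field the squared LKP mass shifts by $\frac12g_1^2(1+\delta_H)H^\dagger H$. The squared coupling of $\bone$ to a quark and its partner $i$ is $g_1^2Y_i^2(1+\delta_i)$. In both, $g_1$ is the SM coupling in the $\overline{\rm MS}$ scheme. The splittings are
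\begin{equation}
\omega_i=m_i-M,\qquad \Delta_i=\frac{\omega_i}{M},\qquad \Delta_H=\frac{m_{H^{(1)}}-M}{M}.
\end{equation}
We count splittings and loop factors as first order, and keep the denominators in Eq.~(\ref{tree}) exact. We assume $\omega_i\gg1$ GeV and allow any ratio $\omega_i/m_t$. Powers of $v/M$ ($v=246$ GeV) and operators suppressed by powers of $\Lambda R$ are neglected.

Each loop splits into a hard region, with momenta of order $M$, and a soft region, with momenta of order $\omega_i$ or $v$ \cite{BS}. In the hard region the zero modes are massless, the external ones carry no momentum, and all level-one masses equal $1/R$. We set $R=1$ and use Euclidean momenta in $d=4-2\epsilon$ noncompact dimensions. KK sums are continued in $\epsilon$ together with the integrals, which respects five-dimensional Lorentz and gauge invariance.

The LKP has profile $\sqrt2\cos y$, a sum of two plane waves with momenta $P=(p,\pm1)$. On shell $p^2=-1$, so that $P^2=0$. Its unit polarization vector $\xi$ obeys $\xi\cdot P=0$. For a loop momentum $K=(k,n)$ we write $k_\xi=k\cdot\xi$ and
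\begin{equation}
D_0=K^2,\qquad D_1=(K+P)^2,\qquad a=k^2,\qquad b=(k+p)^2+1 .
\end{equation}
Let $\int$ denote $16\pi^2$ times the $\overline{\rm MS}$ measure $d^dk/(2\pi)^d$, and put $L=\ln(\mu^2/M^2)$ and $\ell=\ln2\pi$. The basic integrals are
\begin{gather}
J\equiv\int\frac1{b^2}=\frac1\epsilon+L,\qquad \int\frac1b=-J-1,\qquad I\equiv\int\frac1{ab}=J+2,\\
S\equiv\sum_n\int\frac1{D_0^2}=-J-2\ell,\qquad T\equiv\sum_n\int\frac1{D_0}=\frac{\zeta(3)}{\pi^2}.
\end{gather}
The sums run over all integers, and follow from $2\Gamma(\epsilon)\zeta(2\epsilon)$ and $2\Gamma(\epsilon-1)\zeta(2\epsilon-2)$.

Two identities keep the calculation short. First, because $P^2=0$, a Feynman parameter joins the KK sum into a scaleless integral,
\begin{equation}
\sum_n\int\frac1{D_0D_1}=\sum_n\int_0^1dx\int\frac1{[k^2+(n+x)^2]^2}=0 .
\label{zero}
\end{equation}
Second, integration by parts in $k_\xi$ gives
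\begin{equation}
\int2k_\xi^2\left(\frac1{D_0^2D_1}+\frac1{D_0D_1^2}\right)=\int\frac1{D_0D_1},
\label{ibp}
\end{equation}
and the same with $a,b$. Since $K\to-K-P$ exchanges $D_0$ and $D_1$, it follows that $\sum_n\int k_\xi^2/(D_0^2D_1)=0$.

An orbifold loop is a trace on the circle with the projector $\frac12(1+\mathcal P)$, where $\mathcal P$ is the reflection of $y$ \cite{GGH,CMS}. We call the two terms untwisted and twisted. In the twisted term the fifth momentum must return reversed. With two LKP insertions it therefore runs through $0\to\pm1\to0$ or $\mp1\to0\to\pm1$. A bosonic loop with integrand $X(D_0,D_1)$, where $D_1$ lies between the insertions, thus equals
\begin{equation}
\langle X\rangle=\frac12\Big[\sum_n\int X(D_0,D_1)+\int X(a,b)+\int X(b,a)\Big].
\end{equation}
By Eqs.~(\ref{zero}) and (\ref{ibp}),
\begin{equation}
\Big\langle\frac1{D_0^2}\Big\rangle=\frac{S+J}2,\qquad
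\Big\langle\frac1{D_0D_1}\Big\rangle=I,\qquad
\Big\langle\frac{k_\xi^2}{D_0^2D_1}\Big\rangle=\frac I4 .
\label{avg}
\end{equation}

\section{Boundary Terms}

Bulk divergences renormalize the five-dimensional parameters, and disappear when these are traded for SM ones. Among the boundary counterterms, those that affect $\delta_H$ and $\delta_i$ are the kinetic terms and the Higgs mass term. Terms containing $\partial_y$ reduce to these at first order by the equations of motion \cite{APS}. The resulting mode functions are well known \cite{CTW,Flacke}, and we need only their first order.

Consider a matter kinetic term, equal at the two fixed points, which changes the norm of the zero mode to $1+w$. The level-one norm becomes $1+2w$, since $2\cos^2y=2$ at the fixed points. The squared level-one mass is then $1-2w$, so that $\Delta=-w$. The Higgs coupling is multiplied by $(1+2w)/(1+w)$, and the squared quark coupling by $(1+2w)^2/[(1+w)(1+2w)]$. In both cases $\delta=w$.

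A hypercharge kinetic term of size $w_B$ gives $M^2=1-2w_B$, so that $\Delta=w_B$. It divides $g_1^2$ by $1+w_B$ and the squared LKP couplings by $1+2w_B$. Hence $\delta=-w_B$.

Finally, consider any potential $U(y)H^\dagger H$ that respects KK parity, and let $U_2$ be the average of $U\cos2y$. It raises the squared level-one mass by $U_2$ relative to the zero mode, so that $\Delta_H=U_2/2$. It also distorts the zero mode to $1-\frac12U_2\cos2y+\dots$, whose square has overlap $1-U_2/2$ with $2\cos^2y$. Hence $\delta_H=-U_2/2$.

In every case $\delta=-\Delta$. We conclude that
\begin{equation}
\delta_H+\Delta_H\quad\mbox{and}\quad\delta_i+\Delta_i\quad\mbox{receive no contribution from boundary terms.}
\label{lemma}
\end{equation}
These sums are therefore ultraviolet finite at one loop. We compute them with the boundary terms set to zero, and then subtract the physical splittings. The result holds for arbitrary small boundary terms, including those of the minimal model.

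\section{Higgs Exchange}

Four effects enter $\delta_H$: the irreducible vertex, the zero-mode wave function factor $Z_0$, the mixing of the zero mode with level two, and the normalization of $\bone$. By Section 3, a self-energy that is merely a potential $U(y)$ cancels between the mixing and $\Delta_H$.

Let $h$ be the Higgs background, $B$ the LKP background, $e=g_1/2$, and $\KK=K-eB$ the covariant momentum. We normalize to the tree-level term $e^2B^2h^\dagger h$ and omit an overall $1/16\pi^2$. The SM potential is $-\frac12\bar m^2H^\dagger H+\lambda(H^\dagger H)^2$.

{\it Quartic coupling.} The effective action is $6\lambda\Tr[h^\dagger h\,\KK^{-2}]$. For $B=0$ this is a potential, so only the vertex counts. Expanding to second order in $B$,
\begin{equation}
(\delta_H+\Delta_H)_\lambda=6\lambda\Big\langle\frac{4k_\xi^2}{D_0^2D_1}-\frac1{D_0^2}\Big\rangle=6\lambda(J+\ell+2).
\label{lam}
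\end{equation}

{\it Gauge couplings.} Let $\bar g^2=(3g_2^2+g_1^2)/4$. We use the five-dimensional Landau gauge, with propagator $\mathcal D_{MN}=(\delta_{MN}-K_MK_N/K^2)/K^2$. The reflection $\mathcal P$ also reverses the fifth vector component. Transversality reduces the effective action to
\begin{equation}
\bar g^2\,\Tr\left[h^\dagger h\,\mathcal D_{MM}-4(\KK_Mh)^\dagger\,\KK^{-2}\,(\KK_Nh)\,\mathcal D_{NM}\right].
\end{equation}
The first term is a potential. At $B=0$ the second vanishes if either $h$ is constant, so it gives no mixing. Inserting $\KK_Mh=-eB_Mh$ gives the vertex,
\begin{equation}
-4\bar g^2\Big\langle\frac1{D_0D_1}-\frac{k_\xi^2}{D_0^2D_1}\Big\rangle=-3\bar g^2I .
\end{equation}
A zero mode of small momentum gives $Z_0-1=-4\bar g^2\cdot\frac12\cdot\frac34S=-\frac32\bar g^2S$. For an on-shell level-one Higgs boson, using $2K\cdot P=D_1-D_0$, the shift of the squared mass is
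\begin{equation}
2\bar g^2\left\{\sum_n\int\frac{(D_1-D_0)^2}{4D_0^2D_1}+\int\left[\frac2{ab}+\frac{(b-a)^2}{4a^2b}+\frac{(b-a)^2}{4ab^2}\right]\right\}=\bar g^2(4I-J).
\label{mH}
\end{equation}
Here the untwisted sum vanishes, and we used $\int a/b^2=\int1/b-2J$. The value $\bar g^2(3J+8)$ agrees with Ref.~\cite{FKW}. Half of it is the contribution to $\Delta_H$, so
\begin{equation}
(\delta_H+\Delta_H)_g=\bar g^2\left[-3I+\tfrac32S+2I-\tfrac12J\right]=-\bar g^2(3J+3\ell+2).
\label{gauge}
\end{equation}
As a check, in Feynman gauge the vertex, wave function and mixing contribute $\frac12(S+J)-3I$, $S$ and $-\frac12J$ to $\delta_H/\bar g^2$. Their sum is again $-3I+\frac32S$.

{\it Top Yukawa coupling.} The twisted trace of a fermion loop contains $\gamma_5$ times an even number of five-dimensional Dirac matrices. It can only produce a Levi-Civita tensor, which $k$, $p$ and $\xi$ cannot saturate, so it vanishes. What remains is the circle trace $-\frac32y_t^2h^\dagger h\,\Tr[\slashed{\KK}_Q^{-1}\slashed{\KK}_U^{-1}]$, where the doublet and singlet have charges $e_Q=g_1/6$ and $e_U=2g_1/3$. The term of order $B^2$ in the trace is
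\begin{equation}
\sum_n\int\left[(e_Q^2+e_U^2)\frac{8k_\xi^2-2D_0-2D_1}{D_0^2D_1}+\frac{4e_Qe_U}{D_0D_1}\right]=-2(e_Q^2+e_U^2)S .
\end{equation}
For a Higgs field of five-momentum $P$, the momentum-dependent part of the self-energy is $3y_t^2P^2\sum_n\int1/(D_0D_1)$. It gives $Z_0-1=3y_t^2S$ and no splitting. Thus
\begin{equation}
(\delta_H+\Delta_H)_t=y_t^2\Big(12\sum_{i\in t}Y_i^2-3\Big)S .
\label{top}
\end{equation}

{\it Normalization of $\bone$.} Per unit squared charge, a complex scalar and a five-dimensional fermion give the LKP self-energies
\begin{equation}
\Pi_s=2\Big\langle\frac1{D_0}-\frac{2k_\xi^2}{D_0D_1}\Big\rangle,\qquad
\Pi_f=\sum_n\int\left[\frac{4k_\xi^2+P^2}{D_0D_1}-\frac2{D_0}\right].
\end{equation}
Under the integral, $2k_\xi^2/(D_0D_1)$ equals $\int_0^1dx\,[k^2+(n+x)^2+x(1-x)P^2]^{-1}$. The twisted terms have this form with $n=0$. The derivative with respect to $p^2$ requires
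\begin{equation}
\int_0^1dx\sum_n\int\frac{x(1-x)}{[k^2+(n+x)^2]^2}=-2\int_0^1dx\,x(1-x)\ln(2\sin\pi x)=-T,
\end{equation}
whose $n=0$ term is $J/6+5/18$. The on-shell value $\Pi_1$, its slope $\Pi_1'$, and the slope $\Pi_0'$ for the hypercharge zero mode are then
\begin{equation}
\begin{array}{lccc}
&\Pi_1&\Pi_1'&\Pi_0'\\[2pt]
\mbox{scalar}&T-\frac13J+\frac19&-T+\frac13J+\frac59&\frac16S\\[2pt]
\mbox{fermion}&-2T&2T&\frac23S
\end{array}
\end{equation}
The contribution to $\delta_H+\Delta_H$ is $\Pi_0'-\Pi_1'-\frac12\Pi_1$. In the SM, $\sum Y^2$ is $\frac12$ for scalars and 10 for fermions, so
\begin{equation}
(\delta_H+\Delta_H)_B=-g_1^2\left(\tfrac{41}6J+\tfrac{27}2\ell+\tfrac{39}4T+\tfrac{11}{36}\right).
\label{Bnorm}
\end{equation}
The shift of $M^2$ is $-g_1^2(\frac{39}2T+\frac16J-\frac1{18})$, whose $\zeta(3)$ term and logarithm agree with Ref.~\cite{CMS}.

{\it Soft region.} Here a level-one propagator costs a factor $1/M$. For bosons nothing compensates it, because the vertices are proportional to $k_\xi$ or $v$. For fermions the numerator does, and only the top quark couples appreciably to the Higgs field. Expanding the loop of a top quark and its partners at $p=(\mathbf 0,iM)$, we find the shift of $M^2$,
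\begin{equation}
-6g_1^2\sum_{i\in t}Y_i^2\int\frac{d^dk}{(2\pi)^d}\frac{ik_4}{(k^2+m_t^2)(ik_4+\omega_i)}
=-3g_1^2\sum_{i\in t}Y_i^2\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\frac1{E+\omega_i},
\end{equation}
with $E^2=\mathbf k^2+m_t^2$. Higgs exchange at zero momentum measures the derivative with respect to $m_t^2=y_t^2H^\dagger H$. Separating its value at $\omega_i=0$, we obtain
\begin{equation}
(\delta_H)_{soft}=12y_t^2\sum_{i\in t}Y_i^2\left[\frac1\epsilon+\ln\frac{\mu^2}{m_t^2}-F\Big(\frac{\omega_i}{m_t}\Big)\right],
\label{soft}
\end{equation}
where
\begin{equation}
F(x)=2\int_1^\infty dE\,\sqrt{E^2-1}\left[\frac1{E^2}-\frac1{(E+x)^2}\right]=\frac{2x\arccos x}{\sqrt{1-x^2}} .
\end{equation}
For $x>1$ this reads $2x\,\mathrm{arccosh}\,x/\sqrt{x^2-1}$.

The pole in Eq.~(\ref{soft}) cancels the $Y_i^2$ pole in Eq.~(\ref{top}). The pole in Eq.~(\ref{Bnorm}) is the SM renormalization of $g_1$. The remaining poles add up to $(6\lambda+3y_t^2-3\bar g^2)/\epsilon$, which is the SM renormalization of $H^\dagger H$. No five-dimensional divergence is left, as Eq.~(\ref{lemma}) requires. Restoring the loop factor, we arrive at
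\begin{align}
\delta_H=-\Delta_H+\frac1{16\pi^2}\Big\{&6\lambda(L+\ell+2)-\frac{3g_2^2+g_1^2}4(3L+3\ell+2)+3y_t^2(L+2\ell)\nonumber\\
&-g_1^2\Big(\frac{41}6L+\frac{27}2\ell+\frac{39\zeta(3)}{4\pi^2}+\frac{11}{36}\Big)\nonumber\\
&-12y_t^2\sum_{i\in t}Y_i^2\Big[2\ln\frac{2\pi m_t}M+F\Big(\frac{\omega_i}{m_t}\Big)\Big]\Big\}.
\label{deltaH}
\end{align}

{\it Nucleon matrix element.} Soft loops made only of zero modes belong to the SM matrix element of $H^\dagger H$. By the Feynman--Hellmann theorem this is $-2\,\partial m_N/\partial\bar m^2$ at fixed $\overline{\rm MS}$ couplings. The nucleon mass depends on $\bar m$ through the quark masses \cite{SVZ}. Writing $\partial\ln m_q/\partial\ln\bar m=1+\gamma_q$, we have
\begin{equation}
f^h=m_Nf_T\frac{g_1^2}{2m_h^2}\,(1+\delta_H)\,r,\qquad
r=\frac{m_h^2}{\bar m^2}\Big(1+\sum_q\frac{f_{T_q}}{f_T}\gamma_q\Big).
\label{fh}
\end{equation}

Since $\bar m$ is the only electroweak scale, at one loop
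\begin{equation}
m_q(\mu)=\frac{y_q\bar m}{2\sqrt\lambda}\Big[1+\gamma_q\ln\frac{\bar m}\mu+\mbox{const}\Big].
\end{equation}
Differentiating with respect to $\ln\mu$ shows that $\gamma_q$ is the SM running of the prefactor minus the QCD and QED running of $m_q$. With the $\beta$ functions collected in Ref.~\cite{Buttazzo}, the four lightest quarks have
\begin{equation}
16\pi^2\gamma_q=\frac{3y_t^4}\lambda-\frac{3[2g_2^4+(g_1^2+g_2^2)^2]}{16\lambda}-6\lambda-6Y_{q_L}Y_{q_R}g_1^2+24\pi\alpha Q_q^2 .
\end{equation}
For the bottom quark one adds $-\frac32y_t^2$. The top quark acts through the threshold of $\alpha_s$. The same argument, with the two-loop running of $\alpha_s$, replaces its last term by $-\frac32y_t^2+\frac{27}4g_2^2+\frac{11}4g_1^2-\frac{44}3\pi\alpha$.

\section{KK Quark Exchange}

We now compute $\delta_i$ at order $\alpha_s$, in units of $C_Fg_s^2/16\pi^2=\alpha_s/3\pi$. The quark action is $i\bar\Psi(\slashed{\KK}+\Sigma)\Psi$, with $\Gamma_M=(\gamma_\mu,\gamma_5)$ and $\Psi(-y)=\gamma_5\Psi(y)$. The opposite chirality gives the same result. The zero mode is a constant spinor with $\bar\chi\gamma_5=-\bar\chi$. The level-one mode is $(ue^{iy}+\gamma_5ue^{-iy})/\sqrt2$, where $\slashed Pu=0$ and $P=(p,1)$. The tree vertex is proportional to $\bar\chi\slashed\xi u$.

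In Feynman gauge $\Sigma=-\Gamma_M\slashed{\KK}^{-1}\Gamma_N\mathcal D_{MN}$. We place the orbifold projector on the gluon line. A twisted gluon then injects the same fifth momentum at both ends, and maps a Dirac string $X$ to $\gamma_\mu X\gamma_\mu-\gamma_5X\gamma_5$.

The untwisted vertex has numerator $\bar\chi\Gamma_M\slashed K\slashed\xi(\slashed K+\slashed P)\Gamma_Mu$. Using $\slashed Pu=0$, its size relative to the tree vertex is
\begin{equation}
V_u=\frac12\sum_n\int\frac{(1-d)(2k_\xi^2-D_0)+2(D_1-D_0)}{D_0^2D_1}=S .
\end{equation}
There are two twisted vertices. One has $X=\slashed k\slashed\xi(\slashed k+\slashed P)$ and denominator $a^2b$. The other has $X=(\slashed k+\slashed p-\gamma_5)\slashed\xi\slashed k$ and denominator $ab^2$. In terms linear in $k$ we may replace $k$ by $\frac12(a-b)p$. With $\bar\chi\slashed p\slashed\xi u=\bar\chi\slashed\xi u$, both numerators then reduce to $(3-d)(2k_\xi^2-a)$. By Eq.~(\ref{ibp}),
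\begin{equation}
V_t=\frac{3-d}2\int(2k_\xi^2-a)\Big(\frac1{a^2b}+\frac1{ab^2}\Big)=\frac{d-3}2J=\frac J2-1 .
\end{equation}

The tree vertex can also turn the KK quark into a level-two quark of zero four-momentum, with propagator $\pm\gamma_5/2$. The twisted self-energy $\pm\frac12(d+1)J\gamma_5$ converts this state into the zero mode. This mixing term and the zero-mode wave function factor are
\begin{equation}
V_m=-\frac{d+1}4J=-\frac54J+\frac12,\qquad Z_0-1=\frac{d-1}4S=\frac34S+\frac12 .
\end{equation}

The untwisted self-energy of the level-one quark is proportional to $\slashed P$ times the sum (\ref{zero}), so it changes neither the mass nor the residue. The twisted one, acting on $u$, is
\begin{equation}
\Sigma=\frac{d-3}2\left[(I-I_1)\slashed p+I_1\slashed p\gamma_5\right]+\frac{d+1}2I\gamma_5 .
\end{equation}
Here $I$ and $I_1$ are the integrals of $[k^2+x+x(1-x)p^2]^{-2}$ over $k$ and $0<x<1$, with weights 1 and $x$. On shell $I_1=(J+1)/2$, and the derivatives with respect to $p^2$ are $I'=J/2+1$ and $I_1'=-1/2$. The mass shift and the wave function factor of the even component are therefore
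\begin{align}
\Delta_i&=2I+\frac{d-3}2I_1=\frac94J+\frac{15}4,\label{mq}\\
Z_1-1&=\frac{d-3}2I+4I'+(d-3)I_1'=\frac52J+\frac72 .
\end{align}
Since $\delta_i=2(V_u+V_t+V_m)-(Z_0-1)-(Z_1-1)$, we find $\delta_i+\Delta_i=-3J-\frac52\ell-\frac54$. The remaining pole is infrared and cancels against the soft region below. After $\overline{\rm MS}$ subtraction,
\begin{equation}
\delta_i=-\Delta_i-\frac{\alpha_s}{3\pi}\Big(3L+\frac52\ln2\pi+\frac54\Big).
\label{deltaq}
\end{equation}

Three comparisons test this result. Keeping only the zero-mode gluon gives $-3J-8$, the known matching of the heavy-light vector current \cite{EH}. Grouping the untwisted terms of levels $(n,n+1)$ with level $n$ of $Z_0$ gives $\delta_i/2$ a contribution $-\frac14[10+(1+5n)\ln(n^2/(n+1)^2)]$, which is the $C_F$ summand of the vector coupling in Ref.~\cite{FW}. Finally, the logarithm in Eq.~(\ref{mq}) agrees with Refs.~\cite{CMS,FKW}.\footnote{Ref.~\cite{FKW} regulates the KK sums differently, and has 4 in place of $15/4$ here and $2/9$ in place of $1/18$ in the shift of $M^2$. Such constants are equivalent to finite boundary terms. They cancel in $\delta+\Delta$ when masses and couplings are computed with the same regulator.}

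In the soft region the KK quark is static, and its propagator is $e^{-\omega_i\tau}$ times a Wilson line $W$ along Euclidean time. Soft loops with a KK gluon cost a further $1/M$, and hard box graphs lack the pole $1/\omega_i$. Both are of second order in our counting. The spin fraction in Eq.~(\ref{tree}) is thus replaced by the matrix element of
\begin{equation}
\omega_i\int_0^\infty d\tau\,e^{-\omega_i\tau}\;\bar q(\tau)\gamma_j\gamma_5W(\tau,0)q(0),
\label{bilocal}
\end{equation}
averaged with its charge conjugate, where $j$ is a spatial index.

For light quarks we expand this operator in $m_N/\omega_i$. The coefficient of the axial current follows from graphs with quarks of zero momentum. They are all proportional to
\begin{equation}
G=\int\frac{e^{ik_4\tau}}{k^4}=-\frac1\epsilon-\ln\frac{\mu^2\tau^2e^{2\gamma_E}}4 .
\end{equation}
The self-energy of the line is $-2G/(1-2\epsilon)$. Each of the two graphs joining the line to a quark is $-G$. The gluon exchange between the quarks is $(2-d)\int e^{ik_4\tau}(2k_j^2-k^2)/k^6=(1-\epsilon)G$, with no sum on $j$. The total, $-(3+5\epsilon)G$, is the same as for the spacelike Wilson line of Ref.~\cite{Izubuchi}. The $\tau$ integral turns it into
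\begin{equation}
\frac3\epsilon+3\ln\frac{\mu^2}{4\omega_i^2}+5 ,
\label{softq}
\end{equation}
which cancels both the pole and the $\mu$ dependence of the hard region.

For the top quark, the operator (\ref{bilocal}) reaches the nucleon through $Z$ exchange. This mechanism is known for local operators \cite{CDP,BGSZ}, but we need it for $\omega_i\sim m_t$. The relevant interaction is
\begin{equation}
\mathcal L=-\frac1{4v^2}\,\bar t\gamma^\mu\gamma_5t\,\left(\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d-\bar s\gamma_\mu\gamma_5s\right).
\end{equation}
With two vector vertices, the top loop would be a total derivative in the spatial momentum and would vanish. The axial loop differs from it only by the mass term in the trace, which gives
\begin{equation}
24m_t^2\int\frac{d^4k}{(2\pi)^4}\frac{e^{ik_4\tau}}{(k^2+m_t^2)^2}=\frac{3m_t^2}{\pi^2}K_0(m_t\tau),
\end{equation}
with $K_0$ the modified Bessel function. Since $\omega\int_0^\infty d\tau\,e^{-\omega\tau}K_0(m_t\tau)=\frac12F(\omega/m_t)$, the top acquires an effective spin fraction $-(3y_t^2/16\pi^2)F\,(\Delta u-\Delta d-\Delta s)$.

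Combining this with Eqs.~(\ref{deltaq}) and (\ref{softq}) gives the spin-dependent amplitude to first order in $\Delta_i$, $\alpha_s$ and $y_t^2$:
\begin{align}
A_N={}&\sum_{q=u,d,s}\Delta q\sum_{i\in q}\frac{Y_i^2}{m_i^2-M^2}
\left\{1-\Delta_i+\frac{\alpha_s}{3\pi}\Big[6\ln\frac1{2\Delta_i}+\frac{15}4-\frac52\ln2\pi\Big]\right\}\nonumber\\
&-\frac{3y_t^2}{16\pi^2}(\Delta u-\Delta d-\Delta s)\sum_{i\in t}\frac{Y_i^2\,F(\omega_i/m_t)}{m_i^2-M^2}.
\label{spin}
\end{align}

\section{Cross Sections and Event Rates}

We set $\mu=m_t=173.34$ GeV and $m_h=125.15$ GeV. The SM parameters at this scale are \cite{Buttazzo}
\begin{equation}
\lambda=0.1260,\quad y_t=0.9369,\quad g_2=0.6478,\quad g_1=0.3583,\quad \bar m=131.55\ \mbox{GeV}.
\end{equation}
They give $\gamma_q=0.106$ for the four lightest quarks, $\gamma_b=0.098$ and $\gamma_t=0.114$. The two factors in $r$ then compensate each other, $r=0.905\times1.106=1.00$.

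For a common KK quark splitting $\Delta$, and with $F=F(M\Delta/m_t)$, Eq.~(\ref{deltaH}) becomes
\begin{equation}
\delta_H=-\Delta_H+0.0444\ln\frac M{m_t}-0.0740-0.0315\,F .
\label{numH}
\end{equation}
With $f_T=0.308\pm0.018$ \cite{HKMS}, Higgs exchange alone gives
\begin{equation}
\sigma^{scalar}_N=3.8\times10^{-47}\ \mbox{cm}^2\;(1+\delta_H)^2\Big(\frac{1\ \mbox{TeV}}M\Big)^2 .
\end{equation}

For a direct comparison we keep the proton spin fractions of Ref.~\cite{ST}, $(\Delta u,\Delta d,\Delta s)=(0.78,-0.48,-0.15)$, with $u$ and $d$ exchanged for the neutron. Equation (\ref{spin}) then reads
\begin{equation}
\frac{A_N}{A_N^{tree}}=1-\Delta+\frac{\alpha_s}{3\pi}\Big[6\ln\frac1{2\Delta}-0.845\Big]-c_NF,
\label{numA}
\end{equation}
with $c_p=0.0395$ and $c_n=0.0628$. Table~\ref{tab} evaluates these formulas for $\alpha_s=0.09$ and for $\Delta_H=2\%$, which is typical of the minimal model.

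\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
$M$ & $\Delta$ & $F$ & Higgs exchange & Spin, proton & Spin, neutron\\ \hline
1.5 TeV & 5\% & 1.08 & 0.94 & 1.06 & 1.01\\
& 10\% & 1.81 & 0.89 & 0.83 & 0.76\\
& 15\% & 2.37 & 0.86 & 0.67 & 0.58\\
& 20\% & 2.81 & 0.83 & 0.54 & 0.45\\ \hline
3 TeV & 5\% & 1.81 & 0.95 & 1.00 & 0.92\\
& 10\% & 2.81 & 0.89 & 0.76 & 0.65\\
& 15\% & 3.48 & 0.85 & 0.60 & 0.48\\
& 20\% & 4.00 & 0.82 & 0.47 & 0.35
\end{tabular}
\end{center}
\caption{Ratios of corrected to tree-level cross sections at the same physical masses, obtained by squaring $1+\delta_H$ and Eq.~(\ref{numA}).}
\label{tab}
\end{table}

The spin-dependent corrections are large. For a neutron at $M=1.5$ TeV and $\Delta=15\%$, the amplitude changes by $-15\%$ from the splitting term, $+6\%$ from the remaining QCD term and $-15\%$ from the top loop. Judging from the size of these terms, we estimate that second-order effects could move the spin entries by 10--20\% at the largest $\Delta$, and the Higgs entries by a few percent.

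The full scalar amplitude also contains $f^{KK}$. Its leading twist-two term \cite{HINY} gives $f^{KK}/f^h\simeq0.4\,m_h^2/(M\Delta)^2$, so Higgs exchange dominates once the quark splitting exceeds about 100 GeV. The factor $1+\delta_i$ of Eq.~(\ref{deltaq}) multiplies this term as well. Evaluating it and the parton distributions at $\mu=2\omega_i$ accounts for the KK gluons and for the logarithm of $\Delta_i$. We have not computed the remaining non-logarithmic soft correction to $f^{KK}$. Among the neglected powers of $v/M$, the largest is normally the tree-level mixing with $W_3^{(1)}$. It multiplies $f^h$ by $1-2m_W^2/(m_{W^{(1)}}^2-M^2)$ and drops out of the ratios in the table.

The corrections do not depend on the recoil energy, so event rates follow by inserting the new amplitudes into the formulas of Ref.~\cite{ST}, with the same form factors. Where Higgs exchange dominates, the rate scales as $(1+\delta_H)^2/M^3$. For the entries of Table~\ref{tab}, the mass reach of a given exposure then falls by 2--6\%. Spin-dependent rates in xenon and germanium, whose spin is carried mainly by neutrons, are roughly halved at $\Delta=15\%$.

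\section{Conclusion}

The couplings that govern the direct detection of $\bone$ are calculable at one loop, although the five-dimensional theory is not renormalizable. The cutoff and the boundary terms appear only in a factor $1-\Delta$, which is fixed by the spectrum. Equations (\ref{deltaH}) and (\ref{fh}) give the complete one-loop electroweak correction to Higgs exchange at leading power in $v/M$. Equation (\ref{spin}) gives the spin-dependent amplitude at next-to-leading order in $\alpha_s$ and $y_t^2$. For quark splittings of 10--20\% both corrections lower the predicted rates.

Our results are of first order in the boundary terms, and do not cover models in which those terms are large. The electroweak gauge corrections to KK quark exchange and the soft constant in $f^{KK}$ are also outside this calculation. The factor $1-\Delta$ should affect the annihilation of the LKP and the decays of KK quarks too, and it would be worthwhile to include it in the relic density.

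\end{document}
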